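\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Definition}[Theorem]{\sc Definition}
\newtheorem{Example}[Theorem]{\sc Example}
\newtheorem{Remark}[Theorem]{\sc Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathcal K}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf On Logarithms of Product Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tsirelson's type $III$ product systems are exponentials of sum systems, and Arveson raised the problem of understanding which product systems have a `logarithm'. We give a necessary and sufficient condition, valid for arbitrary product systems.

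An $E_0$-semigroup is cocycle conjugate to a semigroup of Bogoliubov endomorphisms on a symmetric Fock space if and only if the permutations of the tensor square and cube of its product system extend to compatible actions of $O(2)$ and $O(3)$. The product system arises from a sum system if and only if these actions can be chosen to commute with a conjugation. No unit, vacuum or field operator is assumed. It follows that any continuous symmetric monoidal way of turning direct sums into product systems gives only these examples, and never type $II$.

We also find an inequality which holds in every product system with a logarithm. With it we construct a type $III$ product system which is generated by Weyl automorphisms but has no logarithm.
\end{abstract}

\section{Introduction}

An $E_0$-semigroup $\alpha$ on $\B(H)$ is determined up to cocycle conjugacy by its product system, the family of intertwiner spaces
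$$H_t=\{X\in\B(H):\alpha_t(Y)X=XY\ \mbox{for all}\ Y\in\B(H)\}$$
(Arveson \cite{A1,A2}). When the units, or merely the decomposable vectors, generate the product system, one can take logarithms of their inner products and recover a one particle space. This is how Arveson, following Araki and Woods \cite{AW}, showed that such product systems are Fock spaces over $L^2$-spaces.

The first product system without units was found by Powers \cite{Po}. Tsirelson \cite{Ts} found uncountably many, and his examples are again exponentials. Bhat and Srinivasan \cite{BS} developed this point of view, using Shale's theorem to attach a product system to every sum system. Izumi and Srinivasan \cite{IS} identified the corresponding $E_0$-semigroups, the generalized CCR flows, and Izumi \cite{Iz} completed the proof that they are of type $I$ or $III$. There are other sources of type $III$ systems, such as the recent random set construction of Floricel \cite{Fl}.

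In the work on sum systems the logarithm is given in advance. Arveson closes his book by remarking that we lack ``a satisfactory understanding of the existence of `logarithms' in the category of product systems'' (\cite{A2}; see also \cite[Section 1]{IS}). To our knowledge, no criterion was known beyond type $I$. The difficulty is that a type $III$ system has no distinguished vectors from which to start. In this paper we give a criterion, Theorem \ref{main}.

The basic idea is Maxwell's characterization of the normal law by independence and rotation invariance. The symmetric group acts on the $n$-th tensor power of any product system. If the system is the exponential of a linear object $G$, this power is the exponential of $G\otimes\R^n$, and so all of $O(n)$ acts. We show that this symmetry, for $n\le3$, forces the existence of $G$. Rotations of a tensor square are familiar from Popa's malleable deformations \cite{Pop}. They are also used to test whether a vector in a given Fock space is Gaussian \cite{Gi}, and dimension free versions of such tests were recently proved in \cite{Br,Iy,Ya}. Proposition \ref{stable} is a statement of that kind, but we need it before any Fock space is available.

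In Section \ref{gauss} we work with a single Hilbert space. We correct a vector whose square is almost rotation invariant to one whose square is invariant, show that such a vector makes the space a Fock space, and prove a converse to Shale's theorem.

In Section \ref{constr} we find almost invariant vectors in the fibres over short intervals, and assemble the resulting one particle spaces into a semigroup. This proves the main theorem. As consequences we determine what any exponentiation procedure can produce, and we characterize the Gaussian measure classes among continuous products of measure classes on distributions.

In Section \ref{obstr} we consider the other natural candidate for a criterion. The Weyl operators of additive units are automorphisms, and they generate the fibre algebras of a generalized CCR flow \cite{BS,Iz}. We show that this property does not imply the existence of a logarithm.

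The rest of this section fixes the terminology. Hilbert spaces are separable, and inner products are linear in the first variable.

\begin{Definition}
A product system $E$ is a measurable family of non-zero Hilbert spaces $H_t$, $t>0$, with associative and measurable unitaries $U_{s,t}:H_s\otimes H_t\to H_{s+t}$, written $x\otimes y\mapsto xy$. An isomorphism is a family of unitaries between the fibres which preserves products. A conjugation is a family of antiunitary involutions of the fibres which preserves products.
\end{Definition}

We count the one dimensional system as type $I$. An elementary set is a finite union of intervals. If $a=(a_t)$ is an automorphism and $F\subset[0,1]$ is elementary, we factorize $H_1$ at the end points of $F$. We write $a_F$ for the unitary which acts by $a$ on the factors belonging to $F$ and trivially on the others. In particular the flip $\sigma$ of $E\otimes E$ gives the {\em local flips} $\sigma_F$ on $H_1\otimes H_1$. We use three standard facts.

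\begin{itemize}
\item[(P1)] Every product system belongs to an $E_0$-semigroup, which it determines up to cocycle conjugacy \cite{A2}. Here isomorphisms need not be assumed measurable \cite{Li}.
\item[(P2)] For $T>0$ the unitaries $\tau_t(xy)=yx$ ($x\in H_{T-t}$, $y\in H_t$) on $H_T$, with $\tau_0=\tau_T=1$, are strongly continuous in $t\in[0,T]$ \cite{Li}.
\item[(P3)] $\sigma_{(0,t)}$ is strongly continuous in $t\in[0,1]$, with value $1$ at $t=0$. Indeed $\sigma$ is a measurable automorphism, and these correspond to strongly continuous gauge cocycles \cite{A2}.
\end{itemize}

Let $\Gamma(K)$ be the symmetric Fock space over a complex Hilbert space $K$, with exponential vectors $e(f)$, vacuum $\Phi=e(0)$ and Weyl operators
$$W(f)e(h)=e^{-\|f\|^2/2-\ip hf}e(h+f).$$
A bounded real linear map $S:K\to K'$ is symplectic if it preserves $\im\ip{\cdot}{\cdot}$. We call it a {\em Shale map} if moreover it is invertible and its antilinear part $S^a=\frac12(S+iSi)$ is Hilbert-Schmidt. A unitary $U$ {\em implements} $S$ if $UW(f)U^*=W(Sf)$ for all $f$. Shale's theorem \cite{Sh,Pa} says that an invertible symplectic map is implemented if and only if it is a Shale map. Then $U$ is unique up to a scalar, and
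\begin{equation}\label{det}
|\ip{U\Phi}{\Phi}|=\det\big(1+(S^a)^TS^a\big)^{-1/8},
\end{equation}
where the transpose and the determinant are taken over $\R$.

\begin{Definition}
A sum system \cite{BS} is a measurable family of real Hilbert spaces $G_t$ with associative and measurable invertible operators $B_{s,t}:G_s\oplus G_t\to G_{s+t}$, such that $1-B_{s,t}^TB_{s,t}$ is Hilbert-Schmidt. The product system arising from it has fibres $\Gamma(G_t+iG_t)$. Its product $U_{s,t}$ implements $x+iy\mapsto B_{s,t}x+i(B_{s,t}^T)^{-1}y$, and is normalized by $\ip{U_{s,t}\Phi}{\Phi}>0$.
\end{Definition}

\begin{Definition}
A Bogoliubov flow is an $E_0$-semigroup on $\B(\Gamma(K))$ with $\alpha_t(W(f))=W(S_tf)$, where $S_t$ is a $C_0$-semigroup of symplectic maps. It is a generalized CCR flow \cite{IS} if $K$ is the complexification of a real Hilbert space $G$ and each $S_t$ preserves $G$ and $iG$. A product system has a logarithm if it is isomorphic to the product system of a Bogoliubov flow.
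\end{Definition}

Corollary \ref{functor} will show that nothing is gained by allowing logarithms in other linear categories.

\begin{Definition}\label{rot}
A rotation structure on a Hilbert space $H$ is a pair of strongly continuous unitary representations $\pi_2$ of $O(2)$ on $H^{\otimes2}$ and $\pi_3$ of $O(3)$ on $H^{\otimes3}$, such that $\pi_2\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is the flip and
\begin{equation}\label{compat}
\pi_3(g\oplus1)=\pi_2(g)\otimes1,\qquad \pi_3(1\oplus g)=1\otimes\pi_2(g),\qquad g\in O(2).
\end{equation}
A product system $E$ is rotatable if its fibres carry rotation structures $\pi^t$ such that $(\pi_2^t(g))_{t>0}$ is an automorphism of $E\otimes E$ for each $g$. It is real rotatable if they can be chosen so that $\pi_2^t$ commutes with $C_t\otimes C_t$ for some conjugation $(C_t)$ of $E$.
\end{Definition}

\begin{Theorem}\label{main}
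Let $E$ be any product system.

\smallskip\noindent
(i) $E$ has a logarithm if and only if it is rotatable.

\smallskip\noindent
(ii) The following are equivalent: $E$ arises from a sum system; $E$ is the product system of a generalized CCR flow; $E$ is real rotatable.
\end{Theorem}

\section{Gaussian vectors}\label{gauss}

In this section $H$ is a Hilbert space with a rotation structure. The model is the {\em standard} structure on $\Gamma(K)$,
$$\pi_n^0(g)\,e(f_1)\otimes\cdots\otimes e(f_n)=\bigotimes_{i=1}^n e\Big(\sum_jg_{ij}f_j\Big).$$
Applying (\ref{compat}) to ${\rm diag}(1,-1,1)$, we see that $\pi_2({\rm diag}(1,-1))=1\otimes P$ and $\pi_2({\rm diag}(-1,1))=P\otimes1$ for a unitary involution $P$ of $H$, the {\em parity}. We put $\pi_1(-1)=P$. In the standard structure $P$ implements $-1$.

The first lemma is a case of the known presentation of compact Lie groups by their subgroups of small rank (see \cite{GGH}). We include the short proof.

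\begin{Lemma}\label{On}
There are strongly continuous representations $\pi_n$ of $O(n)$ on $H^{\otimes n}$, $n\geq 1$, agreeing with the given ones for $n\le3$, such that $\pi_{m+n}(g\oplus h)=\pi_m(g)\otimes\pi_n(h)$. Permutation matrices act by permuting the factors.
\end{Lemma}

\pf Fix $n\ge3$. Let $L_i\subset O(n)\times U(H^{\otimes n})$ be the compact group of pairs $(g,\pi_2(g))$, $g\in O(2)$, acting in the places $i,i+1$. Let $\Lambda_k$ be the group generated by $L_1,\dots,L_{k-1}$. By (\ref{compat}) and Euler angles, $L_i$ and $L_{i+1}$ generate the group $L_iL_{i+1}L_i=L_{i+1}L_iL_{i+1}$. We claim that
$$\Lambda_k=\Lambda_{k-1}L_{k-1}\Lambda_{k-1},\qquad 3\le k\le n.$$
This holds for $k=3$. If it holds for $k-1$, then, as $L_{k-1}$ commutes with $\Lambda_{k-2}$,
$$L_{k-1}\Lambda_{k-1}L_{k-1}=\Lambda_{k-2}L_{k-1}L_{k-2}L_{k-1}\Lambda_{k-2}\subset\Lambda_{k-1}L_{k-1}\Lambda_{k-1}.$$
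So the last set is a group, which proves the claim.

Suppose that $alb\in\Lambda_{k-1}L_{k-1}\Lambda_{k-1}$ has trivial matrix part. Then $l$ fixes the basis vector $e_k$, so $l\in L_{k-2}$ by (\ref{compat}), and $alb\in\Lambda_{k-1}$. By induction $alb$ is trivial. Thus the projection $\Lambda_n\to O(n)$ is bijective. It is a homeomorphism, since $\Lambda_n$ is compact by the claim. Hence $\Lambda_n$ is the graph of a continuous representation. The remaining assertions hold on generators.\qed

Let $Q_n$ be the projection onto the $\pi_n$-invariant vectors. For a unit vector $\xi\in H$ put
$$d_n(\xi)=\|(1-Q_n)\xi^{\otimes n}\|^2.$$
We call $\xi$ {\em Gaussian} if $d_2(\xi)=0$. There are about $n^2/2$ pairs of factors in $\xi^{\otimes n}$, and the point of the next lemma is that $d_n$ nevertheless grows only linearly. The proof is the induction by which Carlen, Carvalho and Loss \cite{CCL} found the spectral gap of Kac's walk (see also \cite{Ma}).

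\begin{Lemma}\label{kac}
$d_n(\xi)\le2n\,d_2(\xi)$ for all $n\ge2$.
\end{Lemma}

\pf Let $n\ge3$ and $\psi=(1-Q_n)\xi^{\otimes n}$. Let $\psi_i$ be the projection of $\psi$ onto the vectors fixed by the stabilizer of $e_i$. Then $\|\psi_i\|^2=d_n-d_{n-1}$, and the transposition $(ij)$ takes $\psi_i$ to $\psi_j$.

The irreducible representations of $O(n)$ with a vector fixed by this stabilizer are the spaces of spherical harmonics. Since $Q_n\psi_i=0$, only degrees $l\ge1$ occur in $\psi_i$. As $(ij)e_i\perp e_i$, the number $\ip{\psi_j}{\psi_i}$ is $\|\psi_i\|^2$ times a convex combination of the values at $0$ of the Gegenbauer polynomials $\varphi_l$, $l\ge1$, normalized by $\varphi_l(1)=1$. These values vanish for odd $l$, and
$$\varphi_{2m}(0)=(-1)^m\frac{1\cdot3\cdots(2m-1)}{(n-1)(n+1)\cdots(n+2m-3)}.$$
The largest of them is $\varphi_4(0)=3/(n^2-1)$. Therefore
$$n^2(d_n-d_{n-1})^2=\Big\langle\psi,\sum_i\psi_i\Big\rangle^2\le d_n\cdot n(d_n-d_{n-1})\Big(1+\frac3{n+1}\Big).$$
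This gives $d_n\le\frac{n(n+1)}{(n-2)(n+2)}d_{n-1}$. Multiplying these inequalities, we get $d_n\le\frac{2n(n-1)}{n+2}d_2$.\qed

\begin{Proposition}\label{stable}
Let $\xi$ be a unit vector with $\delta=d_2(\xi)^{1/2}\le1/25$. Then there is a Gaussian vector within distance $4\delta$ of $\xi$.
\end{Proposition}

\pf Take $n=129$, so that $d_n\le2n\delta^2<1/2$. The invariant vector $\Psi=Q_n\xi^{\otimes n}/(1-d_n)$ satisfies
$$\ip{\Psi}{\xi^{\otimes n}}=1,\qquad\|\Psi-\xi^{\otimes n}\|^2=\frac{d_n}{1-d_n}\le4n\delta^2.$$
Take the partial inner product of $\Psi$ with $\xi$ in the last $n-2$ factors. The result is a $\pi_2$-invariant vector, of the form
$$\xi\otimes\xi+\eta\otimes\xi+\xi\otimes\eta+\zeta,\qquad\eta\in\xi^\perp,\quad\zeta\in\xi^\perp\otimes\xi^\perp.$$
Decompose each factor of $H^{\otimes n}$ as $\C\xi\oplus\xi^\perp$. Since $\Psi$ is symmetric, it has $n$ orthogonal components which are copies of $\eta$, and $\binom n2$ which are copies of $\zeta$. So $n\|\eta\|^2+\binom n2\|\zeta\|^2\le4n\delta^2$, whence $\|\eta\|\le2\delta$ and $\|\zeta\|\le\delta/4$.

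The invariant vector above differs from $(\xi+\eta)^{\otimes2}$ by $\zeta-\eta\otimes\eta$. Hence $\xi'=(\xi+\eta)/\|\xi+\eta\|$ satisfies
$$d_2(\xi')^{1/2}\le\delta/4+4\delta^2\le\delta/2,\qquad\|\xi'-\xi\|\le2\delta.$$
Iteration gives a Cauchy sequence, and its limit is the required vector.\qed

In the next proof we pass from orthogonal matrices to contractions, as in Olshanski's semigroup method \cite{Ol}. We also use Schoenberg's theorem \cite{Sc}: if $\varphi$ is continuous on $[-1,1]$ and $\varphi(\ip uw)$ is a positive definite kernel on the unit sphere of every $\R^n$, then $\varphi(c)=\sum_{k\ge0}a_kc^k$ with $a_k\ge0$.

\begin{Theorem}\label{fock}
If $H$ contains a Gaussian vector $\Omega$, then there are a complex Hilbert space $K$ and a unitary $D:H\to\Gamma(K)$ which takes $\Omega$ to $\Phi$ and the given rotation structure to the standard one.
\end{Theorem}

\pf The vector $\Omega^{\otimes n}$ is $\pi_n$-invariant for all $n\ge1$. For an isometry $a:\R^k\to\R^n$ choose $g\in O(n)$ whose first $k$ columns form $a$, and put
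$$V_a\eta=\pi_n(g)(\eta\otimes\Omega^{\otimes(n-k)}),\qquad\eta\in H^{\otimes k}.$$
This isometry does not depend on $g$. We have $V_{ab}=V_aV_b$ and $V_{a\oplus b}=V_a\otimes V_b$. Two pairs of isometries $(a,b)$ with the same $b^Ta$ differ by an orthogonal map, once they are placed in a common $\R^n$. Hence
$$T(b^Ta)=V_b^*V_a$$
defines $T(A)$ for each real contraction matrix $A$. Clearly $T(A\oplus A')=T(A)\otimes T(A')$, and $T(gA)=\pi_k(g)T(A)$ for $g\in O(k)$. Regarding unit vectors $u,w\in\R^n$ as isometries of $\R$, we also get
\begin{equation}\label{diag}
V_w^*\big(T(c_1)\otimes\cdots\otimes T(c_n)\big)V_u=T\Big(\sum_ic_iu_iw_i\Big),\qquad c_i\in[-1,1].
\end{equation}

We first grade $H$. The operators $T(c)$ on $H$ are self-adjoint and strongly continuous in $c\in[-1,1]$. Also $T(1)=1$, and $T(0)$ is the projection onto $\C\Omega$. Take unit vectors $u=(c,s,0)$ and $w=(c',0,s')$. Then $V_u\eta$ has $\Omega$ as its third factor and $V_w\eta'$ has $\Omega$ as its second. So their inner product is unchanged if we project both these factors onto $\Omega$, which gives $T(cc')=T(c')T(c)$. Thus $T(c)=c^N$ for $0<c\le1$, with $N\ge0$ self-adjoint.

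Schoenberg's theorem applies to each function $\ip{T(c)\eta}{\eta}$. By uniqueness of Laplace transforms the spectrum of $N$ consists of integers. Hence $H=\bigoplus_{k\ge0}H^{(k)}$, where $T(c)=c^k$ on $H^{(k)}$ for all $c\in[-1,1]$, and $H^{(0)}=\C\Omega$. Put $K=H^{(1)}$.

Next we define $D$. For a multi-index $\kappa=(\kappa_1,\dots,\kappa_n)$ let $V_u^\kappa\eta$ be the component of $V_u\eta$ in $\bigotimes_iH^{(\kappa_i)}$. Let $\eta,\eta'\in H^{(k)}$. Comparing the coefficients of $c^\kappa$ in (\ref{diag}), we find that $V_u^\kappa\eta=0$ unless $|\kappa|=k$, and that in this case
$$\ip{V_u^\kappa\eta}{V_w^\kappa\eta'}=\frac{k!}{\kappa!}\,u^\kappa w^\kappa\ip{\eta}{\eta'}.$$
It follows that there are isometries $D_\kappa:H^{(k)}\to\bigotimes_iH^{(\kappa_i)}$, independent of $u$, such that
\begin{equation}\label{multi}
V_u\eta=\sum_{|\kappa|=k}(k!/\kappa!)^{1/2}u^\kappa D_\kappa\eta,\qquad\eta\in H^{(k)}.
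\end{equation}
Inserting a zero in $\kappa$ only inserts a factor $\Omega$ in $D_\kappa\eta$. The range of $D_{(1,\dots,1)}$ consists of symmetric tensors in $K^{\otimes k}$, because permutations fix the unit vector with equal positive entries. So we get an isometry $D:H\to\Gamma(K)$ by putting $D\Omega=\Phi$ and $D=D_{(1,\dots,1)}$ on $H^{(k)}$. It is the identity on $K$.

Given $\kappa$, choose unit vectors $u\in\R^n$ and $w_i\in\R^{\max(\kappa_i,1)}$ with positive entries. Substitute (\ref{multi}) in
$$(V_{w_1}\otimes\cdots\otimes V_{w_n})V_u=V_{(u_1w_1,\dots,u_nw_n)},$$
and take the component whose index in the $i$-th block is $(1,\dots,1)$, or $(0)$ if $\kappa_i=0$. The scalar factors cancel, and we get $D^{\otimes n}D_\kappa=D$ as maps from $H^{(k)}$ into $K^{\otimes k}$. Let $V^0$ and $T^0$ refer to the standard structure and the vector $\Phi$. There (\ref{multi}) holds with the natural inclusions in place of the $D_\kappa$. We conclude that
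\begin{equation}\label{inter}
D^{\otimes n}V_u=V_u^0D\qquad\mbox{for every unit vector}\ u\in\R^n.
\end{equation}

Now let $g\in O(2)$. Index an orthonormal basis of $\R^4$ as $e_{ij}$, $i,j\in\{1,2\}$, and let $a,b:\R^2\to\R^4$ have the columns
$$a_j=g_{1j}e_{1j}+g_{2j}e_{2j},\qquad b_i=c(e_{i1}+e_{i2}),\qquad c=2^{-1/2}.$$
Then $b^Ta=cg$. Each of $a,b$ is a direct sum of two unit vectors followed by a permutation. So (\ref{inter}) gives $T(cg)=(D^{\otimes2})^*T^0(cg)D^{\otimes2}$, that is,
$$\pi_2(g)\,T(c)^{\otimes2}=(D^{\otimes2})^*\pi_2^0(g)D^{\otimes2}\,T(c)^{\otimes2}.$$
Since $T(c)$ has dense range, the compression $(D^{\otimes2})^*\pi_2^0(g)D^{\otimes2}$ equals the unitary $\pi_2(g)$. This forces $\pi_2^0(g)D^{\otimes2}=D^{\otimes2}\pi_2(g)$. Hence $D^{\otimes k}$ intertwines $\pi_k$ and $\pi_k^0$ for all $k$.

Finally, let $f\in K$ and $u=k^{-1/2}(1,\dots,1)\in\R^k$. The $\pi_k^0$-invariant space $(DH)^{\otimes k}$ contains $f\otimes\cdots\otimes f$. So $DH$ contains $(V_u^0)^*(f\otimes\cdots\otimes f)$, which is a non-zero multiple of the $k$-particle vector $f^{\otimes k}\in\Gamma(K)$. Thus $D$ is onto.\qed

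The space $K$ depends on the choice of $\Omega$. We now show that the Weyl operators do not.

\begin{Lemma}\label{weyl}
A strongly continuous one parameter unitary group $w$ on $\Gamma(K)$ has the form $w(s)=W(sf)$, $f\in K$, if and only if
\begin{equation}\label{cov}
\pi_n^0(g)\Big(\bigotimes_iw(s_i)\Big)\pi_n^0(g)^*=\bigotimes_iw\Big(\sum_jg_{ij}s_j\Big)
\end{equation}
for all $n$, $g\in O(n)$ and $s_1,\dots,s_n\in\R$.
\end{Lemma}

\pf Weyl groups clearly satisfy (\ref{cov}). Conversely, (\ref{cov}) shows that $\varphi(s)=\ip{w(s)\Phi}{\Phi}$ is even and satisfies $\varphi(s)\varphi(t)=\varphi(\sqrt{s^2+t^2})$. So $\varphi(s)=e^{-cs^2/2}$ with $c\ge0$. In particular $s\mapsto w(s)\Phi$ is differentiable. Let $f$ be the one particle component of its derivative at $0$.

Put $M(s,h,h')=\ip{w(s)e(h)}{e(h')}$ and $\varepsilon=n^{-1/2}$. Taking $g$ with first column $(\varepsilon,\dots,\varepsilon)$ in (\ref{cov}) gives $M(s,h,h')=M(\varepsilon s,\varepsilon h,\varepsilon h')^n$. Now $e(\varepsilon h)$ is the sum of $\Phi+\varepsilon h$ and a vector of norm $O(\varepsilon^2)$ orthogonal to $\Phi$. Therefore
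$$M(\varepsilon s,\varepsilon h,\varepsilon h')=1+\varepsilon^2\big(-cs^2/2-s\ip hf+s\ip f{h'}+\ip h{h'}\big)+o(\varepsilon^2).$$
Letting $n\to\infty$, we see that $w(s)$ is a positive multiple of $W(sf)$. Both are unitary, so they are equal.\qed

\begin{Theorem}\label{shale}
A unitary $U:\Gamma(K)\to\Gamma(K')$ implements a Shale map if and only if $U\otimes U$ intertwines the standard representations of $O(2)$.
\end{Theorem}

\pf Suppose that $U$ implements a Shale map. Then $(U\otimes U)\pi_2^0(g)(U\otimes U)^*$ and $\pi_2^0(g)$ act in the same way on Weyl operators. So they differ by a character of $O(2)$. This character is trivial on the flip, hence on all reflections, hence everywhere.

Conversely, if $U\otimes U$ intertwines, then so does every $U^{\otimes n}$. By Lemma \ref{weyl} there is a bijection $S:K\to K'$ with $UW(sf)U^*=W(sSf)$. The Weyl relations show that $S$ is real linear and preserves $\im\ip{\cdot}{\cdot}$. Both $S$ and $S^{-1}$ are continuous, since $W(f_n)\to1$ strongly if and only if $f_n\to0$. By Shale's theorem $S$ is a Shale map.\qed

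\begin{Remark}\label{anti}{\rm
Let $C$ be an antiunitary involution of $\Gamma(K)$ such that $C\otimes C$ commutes with $\pi_2^0$. Compose it with the second quantization of a complex conjugation of $K$, and apply the theorem. We get $CW(f)C=W(cf)$, where $c$ is a bounded real linear involution which reverses the sign of $\im\ip{\cdot}{\cdot}$, and $ci+ic$ is Hilbert-Schmidt.}
\end{Remark}

\section{The construction of the logarithm}\label{constr}

We begin with the easy direction of Theorem \ref{main}.

\begin{Proposition}\label{easy}
The product system of a Bogoliubov flow is rotatable. A product system arising from a sum system is real rotatable.
\end{Proposition}

\pf Let $\alpha$ be a Bogoliubov flow. Then $H_t^{\otimes n}$ is the intertwiner space of $\alpha_t^{\otimes n}$, and ${\rm Ad}\,\pi_n^0(g)$ commutes with $\alpha_t^{\otimes n}$, as one sees on Weyl operators. So $X\mapsto\pi_n^0(g)X\pi_n^0(g)^*$ is a continuous unitary representation on $H_t^{\otimes n}$. These representations preserve products and satisfy Definition \ref{rot}.

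For a sum system, give each fibre its standard structure and apply Theorem \ref{shale} to $U_{s,t}$. Let $C_t$ be the second quantization of the complex conjugation of $G_t+iG_t$. Then $C_{s+t}U_{s,t}(C_s\otimes C_t)$ implements the same map as $U_{s,t}$ and has the same normalization. So the two are equal.\qed

For the converse we need Gaussian vectors. They are supplied by the continuity of the tensor product.

\begin{Proposition}\label{fibres}
Let $E$ be rotatable. Then each $H_t$ can be identified with a Fock space $\Gamma(K_t)$ with its standard structure, and the $U_{s,t}$ implement an associative family of Shale maps $B_{s,t}:K_s\oplus K_t\to K_{s+t}$.
\end{Proposition}

\pf Every reflection $g\in O(2)$ is the conjugate of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ by some $h\in O(2)$. Since $\pi_2(h)$ is an automorphism,
\begin{equation}\label{refl}
\pi_2(g)_F=\pi_2^1(h)\,\sigma_F\,\pi_2^1(h)^*
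\end{equation}
for every elementary set $F$. Reflections generate $O(2)$. So (P3) shows that $\pi_2(g)_{(0,t)}$ is strongly continuous in $t$, and tends to $1$ as $t\to0$, for every $g\in O(2)$.

Fix a unit vector $\xi\in H_1$, and let $\sum_j\lambda_j^{1/2}v_j\otimes v_j'$ be its Schmidt decomposition in $H_t\otimes H_{1-t}$. By dominated convergence, as $t\to0$,
$$\sum_{j,k}\lambda_j\lambda_k\|Q_2(v_j\otimes v_k)\|^2=\int_{O(2)}\ip{\pi_2(g)_{(0,t)}\,\xi\otimes\xi}{\xi\otimes\xi}\,dg\longrightarrow1.$$
So for each small $t$ some $\|Q_2(v_j\otimes v_k)\|^2$ exceeds $1-25^{-2}$. The range of $Q_2$ consists of symmetric tensors, so this number is at most $1/2$ if $j\ne k$. Hence $j=k$, and Proposition \ref{stable} gives a Gaussian vector in $H_t$. Products of Gaussian vectors are Gaussian, so every fibre contains one. Now apply Theorems \ref{fock} and \ref{shale}.\qed

No measurability in $t$ is claimed for these identifications, and Shale maps determine the $U_{s,t}$ only up to scalars. We remove the scalars by the following variant of Arveson's theorem on measurable multipliers \cite{A2}.

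\begin{Lemma}\label{mult}
Let $\theta_t:H_t\to H_t'$ be unitaries between the fibres of two product systems, such that $\theta_s(x)\theta_t(y)=m(s,t)\theta_{s+t}(xy)$ for scalars $m(s,t)$. Then the product systems are isomorphic.
\end{Lemma}

\pf By associativity $m$ is a $2$-cocycle with values in the circle $\mathbb T$. So $\beta(s,t)=m(s,t)/m(t,s)$ is multiplicative in each variable. As $\beta(t,t)=1$, we have $\beta(s,t)=1$ whenever $s/t$ is rational. For $0<t<T$,
$$\tau_t'\theta_T=\beta(t,T-t)\,\theta_T\tau_t=\beta(t,T)\,\theta_T\tau_t.$$
By (P2), $\beta(t,T)$ is continuous in $t\in(0,T)$. Hence $\beta=1$.

Thus $(z,s)(z',t)=(zz'm(s,t),s+t)$ makes $\mathbb T\times(0,\infty)$ a commutative cancellative semigroup. Its group of fractions is an abelian extension of $\R$ by $\mathbb T$, and it splits because $\mathbb T$ is divisible. So $m(s,t)=b(s)b(t)/b(s+t)$ for some $\mathbb T$-valued function $b$, and $\theta_t/b(t)$ is an isomorphism.\qed

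\begin{Theorem}\label{build}
A rotatable product system is the product system of a Bogoliubov flow. A real rotatable one is the product system of a generalized CCR flow.
\end{Theorem}

\pf We first glue the spaces $K_t$ of Proposition \ref{fibres}. For each bounded interval $(a,b)\subset\R$ let $K_{(a,b)}$ be a copy of $K_{b-a}$. The maps $B_{s,t}$ give consistent real linear embeddings $K_I\subset K_{I'}$ for $I\subset I'$. Under these, $K_{(a,c)}$ is the topological direct sum of the symplectically orthogonal subspaces $K_{(a,b)}$ and $K_{(b,c)}$. Translation of intervals gives a group $S_u$, $u\in\R$, acting on the union of all the $K_I$ and preserving the symplectic form.

This union is the algebraic direct sum of the spaces $K_{(n,n+1)}$. We complete it to the complex Hilbert space $\K=\ell^2(\mathbb Z,K_1)$. Let $\iota_t:K_t=K_{(0,t)}\to\K$ be the embedding. Its range lies in finitely many summands. It is composed of complex linear inclusions and Shale maps, so $i\iota_t-\iota_ti$ is Hilbert-Schmidt.

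For an elementary set $F\subset[0,1]$, let $p_F$ be the idempotent on $K_1$ which is the identity on $K_I$ for $I\subset F$ and zero on $K_I$ for $I\subset [0,1]\setminus F$. The parities form an automorphism $P$ of $E$, and $P_F$ implements $1-2p_F$. For $0\le u\le1$ let $R_u$ be the map on $K_1$ which translates $K_{(0,1-u)}$ by $u$ and $K_{(1-u,1)}$ by $u-1$. It is implemented by $\tau_u$.

Both $P_{(0,u)}$ and $\tau_u$ are strongly continuous in $u$, by (\ref{refl}), (P3) and (P2). Conjugating Weyl operators by them, we see that $p_{(0,u)}$ and $R_u$ are strongly continuous, and so uniformly bounded. The vacuum expectations of the two unitaries are continuous and never zero. So by (\ref{det}) the antilinear parts of $p_{(0,u)}$ and $R_u$ are bounded in Hilbert-Schmidt norm, uniformly in $u$. Now
$$(S_ux)_n=(1-p_{(0,u)})R_ux_n+p_{(0,u)}R_ux_{n-1},\qquad0\le u\le1,$$
and $S_1$ is the bilateral shift. Hence $S_u$ extends to a uniformly bounded $C_0$-group of symplectic maps of $\K$.

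The complex structure of $\K$ is invariant only under integer translations, so we average it. Put
$$A=\int_0^1S_{-u}\,i\,S_u\,du,$$
a strong integral of real linear operators. It has the following properties.
\begin{itemize}
\item[(a)] $A$ commutes with every $S_u$, since the integrand has period $1$.
\item[(b)] $\mu(x,y)=\im\ip{Ax}{y}$ is a real inner product equivalent to the given one, since it equals $\int_0^1{\rm Re}\ip{S_ux}{S_uy}\,du$.
\item[(c)] $A-i$ is a tridiagonal matrix with Hilbert-Schmidt entries, since it equals $2\int_0^1S_{-u}\,i\,S_u^a\,du$.
\end{itemize}
In the real rotatable case, Remark \ref{anti} gives involutions $c_t$ of $K_t$ which are compatible with the $B_{s,t}$. They define a diagonal involution $c$ of $\K$, which commutes with every $S_u$ and reverses the symplectic form. In this case we replace $A$ by $\frac12(A-cAc)$. This replaces $\mu(x,y)$ by $\frac12(\mu(x,y)+\mu(cx,cy))$, and $c_1ic_1+i$ is Hilbert-Schmidt. So (a), (b) and (c) still hold, and now $cA=-Ac$.

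Let $p_+$ be the orthogonal projection onto the sum $\K_+$ of the $K_{(n,n+1)}$, $n\ge0$, and let $A_+=p_+A|_{\K_+}$. By (b), $A_+$ is invertible and skew-adjoint for $\mu$. Let $A_+=J|A_+|$ be its polar decomposition for $\mu$. Then $J^2=-1$, and $\im\ip{Jx}{y}=\mu(|A_+|^{-1}x,y)$ is an equivalent real inner product on $\K_+$. Let $L$ be the complex Hilbert space $\K_+$ with $J$ as multiplication by $i$, and with inner product $\im\ip{Jx}{y}+i\im\ip xy$. It has the same symplectic form as $\K_+$.

We claim that
$$B_t:K_t\oplus L\to L,\qquad B_t(f\oplus x)=\iota_tf+S_tx,$$
is a Shale map. It is bounded and symplectic. It is bijective because, for an integer $n>t$, the space $S_t\K_+$ is the sum of $K_{(t,n)}$ and $S_n\K_+$. By (a) and (c), the operators
$$A_+\iota_t-\iota_ti\qquad\mbox{and}\qquad A_+S_t-S_tA_+=p_+S_t(1-p_+)A|_{\K_+}$$
are Hilbert-Schmidt. To replace $A_+$ by $J$ here, complexify the underlying real spaces. Let $\chi$ be the holomorphic function equal to $i$ on the upper half plane and to $-i$ on the lower one. Then $J=\chi(A_+)$, and $\chi$ fixes every complex structure. For bounded operators $A_1,A_2$ with no real spectrum,
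$$\chi(A_1)X-X\chi(A_2)=\frac1{2\pi i}\oint\chi(z)(z-A_1)^{-1}(A_1X-XA_2)(z-A_2)^{-1}dz.$$
So $J\iota_t-\iota_ti$ and $JS_t-S_tJ$ are Hilbert-Schmidt, which proves the claim.

Let $Z_t:H_t\otimes\Gamma(L)\to\Gamma(L)$ implement $B_t$, and put $\alpha_t(X)=Z_t(1\otimes X)Z_t^*$. Then $\alpha_t(W(x))=W(S_tx)$, so $\alpha$ is a semigroup of normal unital endomorphisms. By Kaplansky's density theorem, $t\mapsto\alpha_t(X)$ is weakly measurable for every $X$. Hence the semigroup induced on the separable predual is strongly continuous for $t>0$. It consists of surjective maps, so it is also continuous at $0$. Thus $\alpha$ is a Bogoliubov flow.

The map $\theta_t(\xi)=Z_t(\xi\otimes\,\cdot\,)$ is a unitary from $H_t$ onto the intertwiner space of $\alpha_t$. The unitaries $Z_s(1\otimes Z_t)$ and $Z_{s+t}(U_{s,t}\otimes1)$ implement the same map, so they differ by a scalar. By Lemma \ref{mult}, $E$ is isomorphic to the product system of $\alpha$.

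In the real rotatable case, $c$ anticommutes with $A_+$, hence with $J$, and it reverses the symplectic form. So it is an antiunitary involution of $L$ commuting with every $S_t$. Taking its fixed space as $G$, we see that $\alpha$ is a generalized CCR flow.\qed

The product system of a generalized CCR flow arises from a sum system \cite[Proposition 3.6]{IS}. Together with Proposition \ref{easy} and Theorem \ref{build}, this completes the proof of Theorem \ref{main}.

Bhat and Srinivasan observed that type $II$ systems seem to be out of reach of sum systems. Izumi \cite{Iz} proved this under the axioms of \cite{IS}, which are stronger than those of \cite{BS}. Theorem \ref{main} shows that both sets of axioms give the same product systems. We now show that the restriction does not come from the particular way of exponentiating.

By an {\em exponentiation} we mean the following data. We are given a real linear additive category, and a subgroupoid which is symmetric monoidal under $\oplus$ and contains the action of $O(n)$ on $X^{\oplus n}$ for each of its objects $X$. We are also given a strong symmetric monoidal functor ${\rm Exp}$ from this groupoid to product systems under $\otimes$, such that the resulting representations of $O(n)$ on the fibres are continuous.

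\begin{Corollary}\label{functor}
For every exponentiation and every object $X$, the product system ${\rm Exp}(X)$ belongs to a Bogoliubov flow. Every product system of a Bogoliubov flow is a tensor factor of one arising from a sum system, and is of type $I$ or type $III$.
\end{Corollary}

\pf The actions of $O(n)$ on ${\rm Exp}(X^{\oplus n})\cong{\rm Exp}(X)^{\otimes n}$ make ${\rm Exp}(X)$ rotatable, so Theorem \ref{main} applies.

Let $E$ be rotatable, and let $\bar E$ be the system of conjugate Hilbert spaces. Then $E\otimes\bar E$ is real rotatable, with the conjugation $x\otimes\bar y\mapsto y\otimes\bar x$. So it belongs to a generalized CCR flow, and it is of type $I$ or $III$ by \cite{Iz}. If $E$ has a unit $u$, then $E\otimes\bar E$ has a unit and is of type $I$. The partial inner product with $\bar u_t$ is a multiplicative map from $E\otimes\bar E$ onto $E$, and it takes units to units or to zero. So $E$ is generated by its units.\qed

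Tsirelson's examples are $L^2$-spaces of Gaussian measure classes. Our results also characterize these classes. Note that only quasi-invariance is assumed below, where Maxwell's theorem assumes invariance.

\begin{Corollary}
Let $\mu_t$ be probability measures on the spaces of real distributions on $(0,t)$. Suppose that restriction and translation identify the measure class of $\mu_{s+t}$ with that of $\mu_s\times\mu_t$, and that the spaces $L^2(\mu_t)$ thereby form a product system. Then all $\mu_t$ are equivalent to centred Gaussian measures if and only if all $\mu_t\times\mu_t$ are quasi-invariant under the rotations
$$(\omega,\omega')\mapsto(\omega\cos\theta-\omega'\sin\theta,\ \omega\sin\theta+\omega'\cos\theta).$$
\end{Corollary}

\pf Necessity is clear. Conversely, the Koopman representations of $O(2)$ and $O(3)$ make the product system rotatable. So $L^2(\mu_t)=\Gamma(K_t)$ by Proposition \ref{fibres}. For a test function $\phi$, multiplication by $e^{is\omega(\phi)}$ satisfies (\ref{cov}). So it equals $W(sf_\phi)$, with $f_\phi$ real linear in $\phi$. Hence the measure $|\Phi|^2\mu_t$ is centred Gaussian.

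These multiplication operators generate a maximal abelian algebra. If $h$ is orthogonal to every $f_\phi$, then $W(zh)$ belongs to this algebra for all $z\in\C$, and so $h=0$. Thus the $f_\phi$ are total in $K_t$, and $\Phi$ is cyclic for $L^\infty(\mu_t)$. Therefore $\Phi\ne0$ almost everywhere.\qed

\section{An obstruction}\label{obstr}

The local flips are defined in every product system, and are preserved by isomorphisms. Following Tsirelson's use of sequences of elementary sets \cite{Ts} (see also \cite[Section 3]{BS}), we extract numerical invariants from them. The next proposition says that, when there is a logarithm, correlations among four regions are of second order.

\begin{Proposition}\label{ineq}
Suppose that $E$ has a logarithm. For each $n$ let $F_{n,1},\dots,F_{n,4}$ be disjoint elementary subsets of $[0,1]$, and put $F_{n,\Delta}=\bigcup_{i\in\Delta}F_{n,i}$ for $\Delta\subset\{1,2,3,4\}$. If each $\sigma_{F_{n,\Delta}}$ converges weakly to a scalar $m(\Delta)$, then
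$$\Big|\sum_\Delta(-1)^{|\Delta|}m(\Delta)\Big|\le C\max_\Delta\big(1-m(\Delta)\big)^2,$$
where $C$ is an absolute constant.
\end{Proposition}

\pf Write $H_1=\Gamma(K_1)$ as in Proposition \ref{fibres}. It is enough to prove the inequality, for fixed $n$, for the numbers
$$m_n(\Delta)=\ip{\sigma_{F_{n,\Delta}}\Phi\otimes\Phi}{\Phi\otimes\Phi}.$$
Each of them is the trace of the square of a reduced density operator of $\Phi$, so it lies in $[0,1]$. By (\ref{refl}) it equals $\ip{P_{F_{n,\Delta}}\Phi}{\Phi}$.

Recall that $P_F$ implements $1-2p_F$, where $p_F$ is additive in $F$. So the antilinear part of the map implemented by $P_{F_{n,\Delta}}$ has the form $\sum_{i\in\Delta}b_i$. Let $q(\Delta)$ be the square of its Hilbert-Schmidt norm. This is a polynomial of degree two in the indicator function of $\Delta$. Hence $\sum_\Delta(-1)^{|\Delta|}q(\Delta)=0$. By (\ref{det}),
$$e^{-q(\Delta)/8}\le m_n(\Delta)\le(1+q(\Delta))^{-1/8}.$$
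Let $r=\max_\Delta(1-m_n(\Delta))$. If $r\le1/2$, it follows that $q(\Delta)=O(r)$ and $m_n(\Delta)=1-q(\Delta)/8+O(r^2)$, with absolute constants. This gives the inequality. If $r>1/2$, the left side is at most $16\le64r^2$.\qed

\begin{Definition}
A product system is generated by Weyl automorphisms if it has measurable automorphisms $w(z)=(w_t(z))$, $z\in\C$, strongly continuous in $z$, with
$$w_t(z)w_t(z')=e^{it\im(z\bar z')}w_t(z+z'),$$
whose localizations to the subintervals of $(0,t)$ generate $\B(H_t)$ for every $t$.
\end{Definition}

Tsirelson's examples have this property \cite{BS}. In view of the Stone-von Neumann theorem, one might expect it to imply the existence of a logarithm. We construct a counterexample by twisting the product of white noise with a quartic interaction.

\begin{Example}\label{ex}{\rm
Choose a non-zero smooth real function on $\R^4$ which is symmetric, invariant under simultaneous translation of the variables, and zero when $\max|x_i-x_j|\ge1$. Let $h$ be its derivative $\partial_1\partial_2\partial_3\partial_4$. Then $h$ has the same properties, and its integral in each variable is zero. For $\lambda>0$ and $n\ge1$ put
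$$M_n=2^{n^2},\qquad\varepsilon_n=M_n^{-2},\qquad h_n(x)=\lambda M_n^{-1/2}\varepsilon_n^{-2}h(x/\varepsilon_n).$$
We say that $x\in\R^4$ {\em meets} a set $X\subset\R$ if some coordinate of $x$ lies in $X$. Below, $C$ denotes constants depending only on $h$. By scaling,
\begin{equation}\label{basic}
\int_{x\ {\rm meets}\ X}h_n^2\le C\lambda^2\frac{|X|}{M_n\varepsilon_n}.
\end{equation}
In particular, the points with coordinates on both sides of a given real number contribute at most $C\lambda^2/M_n$.

Let $\omega$ be real white noise, and let $\I_k$ denote its multiple Wiener integrals (see \cite{Ja}). Let $H_t=\Gamma(L^2(0,t))$ be the space of square integrable functions of $\omega|_{(0,t)}$, with its usual product $U^0_{s,t}$. Let $R_{s,t}$ be the set of $x\in(0,s+t)^4$ which meet both $(0,s)$ and $(s,s+t)$. Put
$$\Theta_{s,t}=\sum_n\I_4(h_n1_{R_{s,t}}),\qquad U_{s,t}=e^{i\Theta_{s,t}}U^0_{s,t}.$$
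By (\ref{basic}) the series converges in $L^2$, uniformly in $s$ and $t$. So $\Theta_{s,t}$ is continuous in $(s,t)$, and the new product is measurable. It is associative: for three adjacent intervals, both ways of multiplying give the phase obtained by integrating $\sum h_n$ over the points whose coordinates lie in their union but not all in one of them. We denote this product system by $E_\lambda$.}
\end{Example}

\begin{Theorem}
For all sufficiently small $\lambda>0$, the product system $E_\lambda$ is generated by Weyl automorphisms, is of type $III$, and has no logarithm.
\end{Theorem}

\pf We first construct the automorphisms. Let $Y_t^N=\sum_{n\le N}\I_4(h_n1_{(0,t)^4})$. Truncating $\Theta_{s,t}$ at $n=N$ gives the product
$$U^N_{s,t}=e^{iY^N_{s+t}}U^0_{s,t}\big(e^{-iY^N_s}\otimes e^{-iY^N_t}\big),$$
which converges strongly to $U_{s,t}$. For $z=a+ib$ the unitaries
$$w_t^N(z)=e^{iY_t^N}W(z1_{(0,t)})e^{-iY_t^N}=e^{i(Y_t^N(\omega)-Y_t^N(\omega-2a))}W(z1_{(0,t)})$$
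form an automorphism for $U^N$, and they satisfy the Weyl relations. We have
$$Y_t^N(\omega-2a)-Y_t^N(\omega)=\sum_{n\le N}\sum_{j=1}^4\binom4j(-2a)^j\,\I_{4-j}(h_{n,j}),$$
where $h_{n,j}$ is obtained by integrating $h_n1_{(0,t)^4}$ in $j$ of its variables. Since $h_n$ has integral zero in each variable, $h_{n,1}$ vanishes unless each of its three arguments is within $\varepsilon_n$ of $0$ or $t$. Also $|h_{n,1}|\le C\lambda M_n^{-1/2}\varepsilon_n^{-1}$. It follows that $\|h_{n,j}\|_2^2\le C\lambda^2\varepsilon_n^j/M_n$. So the exponents converge in $L^2$ as $N\to\infty$, locally uniformly in $a$.

The strong limits $w_t(z)$ are therefore measurable automorphisms of $E_\lambda$, continuous in $z$ and satisfying the Weyl relations. The localization of $w(ib)$ to an interval $I$ is multiplication by $e^{ib\omega(1_I)}$, and these operators generate all multiplication operators. The localization of $w(a)$ is $W(a1_I)$ times a function of modulus one. So the localizations generate $\B(H_t)$.

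Next we compute the local flips. View $H_1\otimes H_1$ as the $L^2$-space of two independent noises $\omega,\omega'$, and let $\sigma_F^0$ exchange them on $F$. Let $R(F)$ be the set of $x\in(0,1)^4$ which meet both $F$ and its complement, and put
$$k_F=\sum_nh_n1_{R(F)},\qquad X_F=\I_4(k_F)(\omega)+\I_4(k_F)(\omega').$$
The twisted factorization of $H_1\otimes H_1$ at the end points of $F$ differs from the usual one by a phase. Its exponent is $X_F$ plus integrals over points having all coordinates in $F$, or all outside $F$. The latter terms are invariant under $\sigma_F^0$. Therefore
$$\sigma_F=e^{i\Xi_F}\sigma_F^0,\qquad\Xi_F=X_F-\sigma_F^0(X_F).$$
Each term of $X_F$ involves one noise only, while each term of $\sigma_F^0(X_F)$ involves both. So the two are orthogonal, and $\mathbb E\,\Xi_F^2=96\|k_F\|^2$. The variable $\Xi_F$ has a symmetric distribution. It lies in the fourth chaos, on which the $L^4$ and $L^2$ norms are equivalent \cite{Ja}. Hence
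\begin{equation}\label{cos}
\mathbb E\,e^{i\Xi_F}=1-48\|k_F\|^2+O(\|k_F\|^4).
\end{equation}

Choose disjoint intervals $J_1,\dots,J_4\subset(0,1)$ with $\gamma=\int_{J_1\times\cdots\times J_4}h^2>0$, and put
$$F_{n,i}=\bigcup_{j=1}^{M_n-1}\big(j/M_n+\varepsilon_nJ_i\big).$$
Let $F=F_{n,\Delta}$. This set has measure at most $1/M_n$, and it has at most $8M_n$ end points. By (\ref{basic}), $\|h_l1_{R(F)}\|^2$ is at most $C\lambda^2M_l/M_n$ for $l<n$, and at most $C\lambda^2M_n/M_l$ for $l>n$. So the terms with $l\ne n$ contribute $o(1)$ to $k_F$ in $L^2$, as $n\to\infty$. For the remaining term and large $n$, scaling gives
$$\|h_n1_{R(F)}\|^2=(1-1/M_n)\lambda^2v(\Delta),$$
where $v(\Delta)$ is the integral of $h^2$ over the $x\in\R^4$ which meet both $J_\Delta=\bigcup_{i\in\Delta}J_i$ and its complement. By (\ref{cos}) we may pass to a subsequence along which, for every $\Delta$,
$$\mathbb E\,e^{i\Xi_{F_{n,\Delta}}}\longrightarrow m(\Delta)=1-48\lambda^2v(\Delta)+O(\lambda^4).$$

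We claim that $\sigma_{F_{n,\Delta}}$ converges weakly to $m(\Delta)$. Up to an error tending to $0$ in $L^2$, the variable $\Xi_{F_{n,\Delta}}$ depends only on the noises on a set $N_n\supset F_{n,\Delta}$ of measure at most $3/M_n$. Any exponential vector $e(f)$ of $H_1\otimes H_1$ is the norm limit of the vectors $e(f1_{N_n^c})$. These are fixed by $\sigma^0_{F_{n,\Delta}}$ and are independent of the noises on $N_n$. So $\ip{\sigma_{F_{n,\Delta}}e(f)}{e(f')}\to m(\Delta)\ip{e(f)}{e(f')}$, which proves the claim.

The indicator function in the definition of $v(\Delta)$ is
$$1-1[\mbox{all}\ x_i\in J_\Delta]-1[\mbox{no}\ x_i\in J_\Delta].$$
Its alternating sum over $\Delta$ is $-2$ if $x$ meets all four intervals, and is $0$ otherwise. So $\sum_\Delta(-1)^{|\Delta|}v(\Delta)=-48\gamma$. We conclude that
$$\sum_\Delta(-1)^{|\Delta|}m(\Delta)=48^2\gamma\lambda^2+O(\lambda^4),\qquad\max_\Delta(1-m(\Delta))^2=O(\lambda^4).$$
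For small $\lambda$ this violates Proposition \ref{ineq}. Hence $E_\lambda$ has no logarithm.

For the type we use the argument of \cite[Section 4]{BS}. If $u$ were a unit, every $w(z)u$ would be a unit. Products of these units would span $H_t$, because the localized Weyl automorphisms act irreducibly. Then $E_\lambda$ would be of type $I$, and it would have a logarithm by \cite{A1}. So $E_\lambda$ is of type $III$.\qed

\begin{Remark}{\rm
Two questions are not settled here. We do not know whether, in Theorem \ref{main}, it suffices to have an action of $O(2)$ on $E\otimes E$ which extends the flip and in which ${\rm diag}(1,-1)$ acts on the second factor alone. Also, the antisymmetric Fock space behind Powers' example takes direct sums to graded tensor products, and we have not treated graded product systems.}
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AW} H. Araki and E. J. Woods, Complete Boolean algebras of type I factors, Publ. Res. Inst. Math. Sci. 2 (1966).

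\bibitem{A1} W. Arveson, Continuous analogues of Fock space, Mem. Amer. Math. Soc. 80 (1989), no. 409.

\bibitem{A2} W. Arveson, {\em Noncommutative Dynamics and $E$-Semigroups}, Springer, 2003.

\bibitem{BS} B. V. R. Bhat and R. Srinivasan, On product systems arising from sum systems, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 8 (2005); arXiv:math/0405276.

\bibitem{Br} J. Bri\"et, D. Castro-Silva, M. Walter and F. Witteveen, Testing bosonic and fermionic Gaussian states with a constant number of copies, arXiv:2610.06794.

\bibitem{CCL} E. A. Carlen, M. C. Carvalho and M. Loss, Determination of the spectral gap for Kac's master equation and related stochastic evolution, Acta Math. 191 (2003).

\bibitem{Fl} R. Floricel, Factorizing random sets and type III Arveson systems, arXiv:2603.07838.

\bibitem{Gi} F. Girardi, F. Witteveen, F. A. Mele, L. Bittel, S. F. E. Oliviero, D. Gross and M. Walter, Is it Gaussian? Testing bosonic quantum states, arXiv:2510.07305.

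\bibitem{GGH} H. Gl\"ockner, R. Gramlich and T. Hartnick, Final group topologies, Kac-Moody groups and Pontryagin duality, Israel J. Math. 177 (2010).

\bibitem{Iy} V. Iyer, B. O'Gorman, O. Parekh, K. Thompson and A. Zhao, Optimal testing of fermionic and bosonic Gaussian states, arXiv:2609.39113.

\bibitem{Iz} M. Izumi, Every sum system is divisible, Trans. Amer. Math. Soc. 361 (2009); arXiv:0708.1591.

\bibitem{IS} M. Izumi and R. Srinivasan, Generalized CCR flows, Comm. Math. Phys. 281 (2008); arXiv:0705.3280.

\bibitem{Ja} S. Janson, {\em Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{Li} V. Liebscher, Random sets and invariants for (type II) continuous tensor product systems of Hilbert spaces, Mem. Amer. Math. Soc. 199 (2009), no. 930.

\bibitem{Ma} D. K. Maslen, The eigenvalues of Kac's master equation, Math. Z. 243 (2003).

\bibitem{Ol} G. I. Olshanski, Unitary representations of infinite-dimensional pairs $(G,K)$ and the formalism of R. Howe, in {\em Representation of Lie Groups and Related Topics}, Gordon and Breach, 1990.

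\bibitem{Pa} K. R. Parthasarathy, {\em An Introduction to Quantum Stochastic Calculus}, Birkh\"auser, 1992.

\bibitem{Pop} S. Popa, Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I, Invent. Math. 165 (2006).

\bibitem{Po} R. T. Powers, A nonspatial continuous semigroup of $*$-endomorphisms of $B(H)$, Publ. Res. Inst. Math. Sci. 23 (1987).

\bibitem{Sc} I. J. Schoenberg, Positive definite functions on spheres, Duke Math. J. 9 (1942).

\bibitem{Sh} D. Shale, Linear symmetries of free boson fields, Trans. Amer. Math. Soc. 103 (1962).

\bibitem{Ts} B. Tsirelson, Non-isomorphic product systems, in {\em Advances in Quantum Dynamics}, Contemp. Math. 335, 2003; arXiv:math/0210457.

\bibitem{Ya} M. Yaghubi Rad, R. Puig, S. Hassanandani, L. Coffman, J. Eisert, C. Bravo-Prieto and A. A. Mele, Testing quantum Gaussianity with constant sample complexity, arXiv:2609.40270.

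\end{thebibliography}

\end{document}
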